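\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{mainlemma}[equation]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\w}{\mathfrak w}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\BC}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FC}{\mathcal F}
\newcommand{\IC}{\mathcal I}
\newcommand{\Prob}{\operatorname{Prob}}

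\title[Ergodic theorem for skew products of graphs]
{Pointwise ergodic theorem for skew products of quasi-pmp graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tserunyan showed that every locally countable quasi-pmp graph has increasing finite connected windows along which the pointwise ergodic theorem holds. We show that the windows can be chosen so that the theorem holds in all skew products by a given amenable cocycle, for instance by any cocycle into an amenable locally compact second countable group. This is optimal: a cocycle keeps its Mackey action on some hyperfinite subgraph if and only if that action is amenable. In particular, every ergodic quasi-pmp graph has an ergodic hyperfinite subgraph with the same Krieger flow, as was recently proved in type $\mathrm{III}_0$ by Gaboriau, Poulin, Tserunyan, Tucker-Drob, and Wr\'obel. For unitary cocycles and measure-preserving extensions, we prove the ergodic theorem with no amenability assumption.

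The proof does not use the earlier theorems. We construct a forest on which the cocycle is trivial, and then cut off its branches and graft them elsewhere at random.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Main results and applications}

Let $G$ be a locally countable Borel graph on a standard probability space $(X,\mu)$, with connectedness relation $E_G$. Throughout, $G$ is \emph{quasi-pmp}, meaning that $E_G$-saturations of null sets are null. Schreier graphs of nonsingular actions of countable groups are the basic examples. For connected points $x,y$, the Radon--Nikodym cocycle $\w_x(y)$ is the ratio of the mass of $y$ to the mass of $x$.

Tserunyan \cite[Theorem 1.1]{Tse} found an increasing sequence of component-finite Borel subgraphs $G_n\subseteq G$ such that the $\w$-weighted averages of any $f\in L^p(X,\mu)$ over the $G_n$-components converge to the conditional expectation of $f$ on the $E_G$-invariant sets. The measure-preserving case is due to Tucker-Drob (see \cite{Tse}). Equivalently, $G$ has a hyperfinite subgraph $H$ with the same invariant sets as $G$.

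This says nothing about the behavior of a cocycle on $H$, even when the cocycle is $\w$. The strongest refinement that we know of is due to Gaboriau, Poulin, Tserunyan, Tucker-Drob, and Wr\'obel \cite[Theorem 6.1]{GPTTW}: if $G$ is ergodic of type $\mathrm{III}_0$, then $H$ can be chosen with the same Krieger flow as $G$. This is a step in their measure equivalence classification of Baumslag--Solitar groups. Here we determine exactly which cocycles into locally compact groups can be preserved in this way.

Let $\Lambda$ be a locally compact second countable (lcsc) group with left Haar measure $da$. Let $\Prob(\Lambda)\subseteq L^1(\Lambda)$ be the set of probability densities, on which $\Lambda$ acts by left translation. A \emph{cocycle} is a Borel map $c:E_G\to\Lambda$ with $c(x,y)c(y,z)=c(x,z)$. It is \emph{amenable} if there are Borel maps $\theta_n:X\to\Prob(\Lambda)$ such that
\begin{equation}\label{eq:amenable}
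\|\theta_n(x)-c(x,y)\theta_n(y)\|_1\to0
\quad\text{for a.e.\ $x$ and all $y\in[x]_{E_G}$}.
\end{equation}
For countable groups this is \cite[Definition 2.1]{ITD}. Every cocycle into an amenable group is amenable, as constant maps $\theta_n$ show.

Given a nonsingular Borel action of $\Lambda$ on a standard probability space $(Z,\zeta)$ and a subrelation $F\subseteq E_G$, the \emph{skew product} $F^c$ on $X\times Z$ relates $(x,z)$ to $(y,c(y,x)z)$ for all $y\in[x]_F$. We write $v_{x,z}(y)$ for the value of the Radon--Nikodym cocycle of $\mu\times\zeta$ on this pair.

\begin{theorem}[Ergodic theorem for skew products]\label{thm:main}
Let $G$ be a locally countable quasi-pmp Borel graph on $(X,\mu)$, and let $c$ be an amenable cocycle of $E_G$ into an lcsc group $\Lambda$. There is an increasing sequence $(G_n)$ of component-finite Borel subgraphs of $G$ with the following property. For every nonsingular Borel action $\Lambda\curvearrowright(Z,\zeta)$, every $1\le p<\infty$, and every $f\in L^p(X\times Z)$,
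\[
\lim_{n\to\infty}
\frac{\sum_{y\in[x]_{E_{G_n}}}f(y,c(y,x)z)\,v_{x,z}(y)}
{\sum_{y\in[x]_{E_{G_n}}}v_{x,z}(y)}
=\E(f\mid\BC_{E_G^c})(x,z)
\quad\text{a.e.\ and in $L^p$},
\]
where $\BC_{E_G^c}$ is the $\sigma$-algebra of $E_G^c$-invariant Borel sets.
\end{theorem}

Tserunyan's theorem is the case of the trivial group. The hypothesis on $c$ cannot be weakened. To say this precisely, take $Z=\Lambda$ with left translation. The action $g\cdot(x,a)=(x,ag^{-1})$ induces an action of $\Lambda$ on the space of ergodic components of $E_G^c$, called the \emph{Mackey action} of $c$.

\begin{theorem}[Cocycles preserved by a hyperfinite subgraph]\label{thm:char}
For a locally countable quasi-pmp Borel graph $G$ and a cocycle $c$ of $E_G$ into an lcsc group $\Lambda$, the following are equivalent.
\begin{enumerate}[(i)]
\item The cocycle $c$ is amenable.
\item The conclusion of Theorem~\ref{thm:main} holds.
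\item There is a hyperfinite Borel subgraph $H\subseteq G$ such that $E_H^c$ and $E_G^c$ have the same invariant subsets of $X\times\Lambda$, modulo null sets.
\item The Mackey action of $c$ is amenable in the sense of Zimmer.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The windows in Theorem~\ref{thm:main} depend on $x$ alone. Applying \cite{Tse} to the lifted graph on $X\times Z$ gives windows that depend on $z$, and hence no subgraph of $G$.
\item The new implication in Theorem~\ref{thm:char} is from (i) to (ii) and (iii). That (iii) implies (iv) is essentially Zimmer's theorem on ranges of cocycles of amenable actions \cite{Zim}. We include a short proof.
\item As in \cite{Tse}, the difficulty is that the windows must be connected. When $G$ is a whole equivalence relation, results of this kind are classical; compare \cite[Theorem 8.22]{Sch}.
\end{enumerate}
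\end{remark}

The Mackey action of $\w$ is the Krieger flow, so the type restriction in \cite{GPTTW} can be removed.

\begin{cor}\label{cor:krieger}
Every ergodic locally countable quasi-pmp Borel graph $G$ has an ergodic hyperfinite Borel subgraph for which the natural map of Krieger flows is an isomorphism. In particular, if $G$ has type $\mathrm{III}_\lambda$, where $0\le\lambda\le1$, then so does the subgraph. Every ergodic treeable quasi-pmp equivalence relation has an ergodic hyperfinite free factor with the same Krieger flow.
\end{cor}

Theorem~\ref{thm:main} also adds information for pmp graphs. For example, let a countable group act freely on $(X,\mu)$, preserving $\mu$, and let $K$ be a normal subgroup with amenable quotient that acts ergodically. The skew product by the quotient group is ergodic. So every Schreier graph of the action has a hyperfinite subgraph $H$ for which the intersection of $E_H$ with the orbit relation of $K$ is ergodic.

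When the fibers are Hilbert spaces, or carry an invariant probability measure, amenability is not needed.

\begin{theorem}[Unitary cocycles and measure-preserving extensions]\label{thm:unitary}
Let $G$ be a locally countable quasi-pmp Borel graph on $(X,\mu)$.
\begin{enumerate}[(a)]
\item For any Borel cocycle $c$ of $E_G$ into the unitary group of a separable Hilbert space $B$, there is an increasing sequence $(G_n)$ of component-finite Borel subgraphs of $G$ such that, for all $f\in L^2(X;B)$, the averages
\[
\frac{\sum_{y\in[x]_{E_{G_n}}}\w_x(y)\,c(x,y)f(y)}
{\sum_{y\in[x]_{E_{G_n}}}\w_x(y)}
\]
converge a.e.\ and in $L^2$. The limit is the orthogonal projection of $f$ onto the space of all $\xi$ satisfying $\xi(x)=c(x,y)\xi(y)$ on $E_G$.
\item For any Borel cocycle of $E_G$ into a Polish group, and any given measure-preserving Borel action of that group on $(Z,\zeta)$, there is a sequence $(G_n)$ for which the convergence in Theorem~\ref{thm:main} holds on $X\times Z$.
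\end{enumerate}
\end{theorem}

One sequence $(G_n)$ can serve countably many instances of Theorems~\ref{thm:main} and~\ref{thm:unitary}; see Lemma~\ref{lem:diag}.

All of this follows from one statement about vector-valued functions. A \emph{module} is a separable real Banach space $B$ together with a cocycle $c$ of $E_G$ into the linear isometries of $B$, Borel for the strong operator topology. Call it \emph{admissible} if
\begin{enumerate}
\item[(A)] $c$ is an amenable cocycle into an lcsc group acting on $B$ strongly continuously by isometries, or
\item[(H)] $B$ is a Hilbert space.
\end{enumerate}
Let $\FC(G)$ be the set of finite Borel equivalence relations whose classes are $G$-connected. For $F\in\FC(G)$, let $A_Ff(x)$ be the $\w$-weighted average of $c(x,y)f(y)$ over $y\in[x]_F$. Let $\CC\subseteq L^1(X;B)$ be the closed span of the coboundaries, defined in Subsection~\ref{sub:modules}.

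\begin{mainlemma}\label{lem:main}
For any admissible module, $f\in\CC$, $F\in\FC(G)$, and $\e>0$, there is $F'\in\FC(G)$ with $F'\supseteq F$ and $\|A_{F'}f\|_1<\e$.
\end{mainlemma}

\subsection*{Auxiliary results}

\subsubsection*{Limit extensions}
Labeling the vertices in a Borel way and passing to a limit produces an extension of $G$. Finite windows in such an extension can be imitated in $G$ (Lemma~\ref{lem:transfer}). This is a weak containment argument in the style of Ab\'ert and Weiss \cite{AW}.

\subsubsection*{Forests that trivialize a cocycle}
If $G$ is not $\mu$-hyperfinite and $c$ is amenable, then part of a limit extension carries an infinite forest on which $c$ is a coboundary (Proposition~\ref{prop:forest}). The construction uses the isoperimetric characterization of hyperfiniteness of Kaimanovich \cite{Kai} and Elek \cite{Ele}, and Tserunyan's idea of bounding the measure of a maximal tiling from below by the price of a cut \cite{Tse}. One-ended forests are obtained from growth in \cite{CGMTD}. They also appear, together with weak containment, in Tucker-Drob's proof of the pmp theorem, as described in \cite{Tse}.

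\subsubsection*{Grafting}
Such a forest lets connected windows imitate averages along arbitrary paths of $G$ (Proposition~\ref{prop:graft}). This replaces the asymptotic averages, visibility, and packed tilings of \cite{Tse}. We do not use the main theorem of that paper, so we also obtain a new proof of it.

\subsection*{Sketch of proof of Main Lemma~\ref{lem:main}}

Think of $f$ as a vector-valued mass distribution, which we try to cancel by collecting the mass of each window at a single point. If windows were not required to be connected, a convexity argument would give a random displacement of points that cancels $f$ on average.

Cut the forest into large branches. Each branch chooses a random point of itself, and a path that realizes the random displacement of this point. The paths have bounded size while the branches grow, so deleting the paths disconnects very little mass. Each branch also tosses a coin. If it gets heads and the branch at the other end of its path gets tails, it is detached and grafted there. Thus a quarter of the mass moves, and this quarter cancels in expectation. Collecting mass further along the forest turns the expectation into an actual average, by a law of large numbers. In case (A), it is here, and in replacing $f$ by its averages over branches, that the cocycle must be trivial on the forest. We obtain windows that reduce $\|f\|_1$ by a factor close to $3/4$. We then contract them and repeat.

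\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:deductions} deduces the theorems from Main Lemma~\ref{lem:main}. Section~\ref{sec:amen} contains the two uses of amenability. Sections~\ref{sec:limits}, \ref{sec:forest}, and~\ref{sec:graft} treat limit extensions, forests, and grafting. Section~\ref{sec:proof} proves Main Lemma~\ref{lem:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivalence relations and graphs}

Write $E=E_G$ and $[x]=[x]_E$. We discard invariant null sets without comment. Choices among countably many objects attached to a point are made Borel by the Luzin--Novikov theorem. By the Feldman--Moore theorem \cite{FM}, there are Borel involutions $s_1,s_2,\dots$ of $X$ such that the edges of $G$ are the pairs $(x,s_ix)$ with $s_ix\ne x$; loops play no role. Let $\Gamma$ be the group they generate. For $P\subseteq[x]$, put $\w_x(P)=\sum_{y\in P}\w_x(y)$.

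We use the following standard facts.
\begin{enumerate}[(F1)]
\item (Mass transport \cite[Proposition 5.3]{Tse}.) For Borel $\phi:E\to[0,\infty)$,
\[
\int\sum_{y\in[x]}\phi(x,y)\,d\mu(x)
=\int\sum_{y\in[x]}\phi(y,x)\w_x(y)\,d\mu(x).
\]
\item Weighted averaging over the classes of a Borel subrelation whose classes have finite weight is the conditional expectation onto its invariant sets \cite[Lemma 3.2]{Tse}.
\item A Borel family of nonempty finite sets, each inside one $E$-class, has a Borel maximal pairwise disjoint subfamily \cite[Lemma 7.3]{KM}.
\item An increasing union of $\mu$-hyperfinite relations is $\mu$-hyperfinite \cite[Theorem 6.11]{KM}.
\item If there are Borel assignments of probability vectors $m_n(x)$ on $[x]$ such that $\|m_n(x)-m_n(\gamma x)\|_1\to0$ in measure for every $\gamma\in\Gamma$, then $E$ is $\mu$-hyperfinite \cite{CFW}.
\item Call a Borel set a \emph{finitizing cut} if deleting it leaves only finite $G$-components. If $G$ is not $\mu$-hyperfinite, the measures of its finitizing cuts are bounded away from $0$ \cite[Proposition 6.5]{Tse}.
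\end{enumerate}

\subsection{Modules}\label{sub:modules}

Fix a module $(B,c)$. An \emph{inner map} is a Borel map $\pi:X\to X$ with $\pi(x)\in[x]$. For $f\in L^1(X;B)$, define
\[
\pi_*f(y)=\sum_{x:\,\pi(x)=y}\w_y(x)\,c(y,x)f(x).
\]
Then $(\pi\pi')_*=\pi_*\pi'_*$. By (F1), $\pi_*$ is a contraction of $L^1(X;B)$, and hence
\begin{equation}\label{eq:close}
\|\pi_*f-\pi'_*f\|_1\le2\int_{\{\pi\ne\pi'\}}\|f(x)\|\,d\mu(x).
\end{equation}

As $B$ is separable, every functional on $L^1(X;B)$ is represented, with the same norm, by a bounded weak$^*$-Borel map $\xi:X\to B^*$, which we call a \emph{section}. Let $c$ act on $B^*$ contragrediently. Then (F1) gives
\begin{equation}\label{eq:dual}
\langle\pi_*f,\xi\rangle
=\int\langle f(x),c(x,\pi x)\xi(\pi x)\rangle\,d\mu(x).
\end{equation}
A section is \emph{$F$-invariant} if $\xi(x)=c(x,y)\xi(y)$ for a.e.\ $x$ and all $y\in[x]_F$.

A \emph{coboundary} is a function $h-\gamma_*h$ with $h\in L^1(X;B)$ and $\gamma\in\Gamma$. By \eqref{eq:dual}, the annihilator of their closed span $\CC$ consists of the $E$-invariant sections. So $f\in\CC$ if and only if $f$ annihilates all $E$-invariant sections. In particular, $f-\pi_*f\in\CC$ for every inner $\pi$ and every $f$, and $\CC$ is closed under multiplication by indicators of invariant sets.

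Let $F\subseteq E$ have a Borel selector $r$, that is, a Borel map that is constant on each class with value in that class. By (F1), $w_F(x)=\w_x([x]_F)$ is finite a.e. Put
\[
A_Ff(x)=\frac1{w_F(x)}\sum_{y\in[x]_F}\w_x(y)\,c(x,y)f(y).
\]
This is $F$-invariant, and $r_*f=r_*A_Ff$ equals $w_FA_Ff$ on $r(X)$ and $0$ elsewhere. Hence
\begin{equation}\label{eq:selector}
\|A_Ff\|_1=\|r_*f\|_1\le\|f\|_1
\qquad\text{and}\qquad f-A_Ff\in\CC .
\end{equation}
If $F\subseteq F'$, then $A_{F'}A_F=A_{F'}$, so $\|A_{F'}f\|_1\le\|A_Ff\|_1$. In case (H), $A_F$ is an idempotent contraction of $L^2(X;B)$ by Jensen's inequality and (F2). It is therefore the orthogonal projection onto the $F$-invariant elements.

\subsection{Collapses}

The quantity we need to estimate is
\[
N(f)=\inf_{F\in\FC(G)}\|A_Ff\|_1 .
\]
A \emph{collapse} is an idempotent inner map whose fibers are $G$-connected, possibly infinite.

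\begin{lemma}\label{lem:collapse}
\begin{enumerate}[(a)]
\item For every collapse $\pi$, we have $N(f)\le\|\pi_*f\|_1$.
\item If $G$ is $\mu$-hyperfinite, then $N(f)=0$ for all $f\in\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The fiber relation of $\pi$ is smooth, hence hyperfinite. Its classes are connected, so it is the union of an increasing sequence $F_n\in\FC(G)$. Put $\pi_n(x)=\pi(x)$ if $\pi(x)\in[x]_{F_n}$, and $\pi_n(x)=x$ otherwise. Each $\pi_n$ is a selector of a relation in $\FC(G)$, and $\pi_n(x)=\pi(x)$ for large $n$. Apply \eqref{eq:close} and \eqref{eq:selector}.

(b) Write $E$ as an increasing union of $F_n\in\FC(G)$, with selectors $r_n$. By \eqref{eq:close}, $(r_n)_*(h-\gamma_*h)\to0$. The $(r_n)_*$ are linear contractions, so they tend to $0$ on all of $\CC$.
\end{proof}

\section{Proofs of the theorems from Main Lemma~\ref{lem:main}}\label{sec:deductions}

\begin{lemma}\label{lem:diag}
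Given countably many admissible modules, there is an increasing sequence $F_n\in\FC(G)$ such that, in each of them, every section invariant under $\bigcup_nF_n$ is $E$-invariant.
\end{lemma}
\begin{proof}
Choose a countable dense subset of $\CC$ in each module. List all these functions as $(f_n)$, each infinitely often. Main Lemma~\ref{lem:main} gives increasing $F_n$ with $\|A_{F_n}f_n\|_1<1/n$. By monotonicity and density, $\|A_{F_n}f\|_1\to0$ for all $f\in\CC$, in each module. If $\xi$ is invariant under $\bigcup_nF_n$, then $\langle f,\xi\rangle=\langle A_{F_n}f,\xi\rangle\to0$. So $\xi$ annihilates $\CC$.
\end{proof}

In the next two proofs, $F=\bigcup_nF_n$ and $G_n=G\cap F_n$, so that $E_{G_n}=F_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:diag} to $B=L^1(\Lambda)$ with left translation. Sections are then the elements of $L^\infty(X\times\Lambda)$, and invariance means invariance under the skew product. So $F^c$ and $E^c$ have the same invariant functions on $X\times\Lambda$.

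Let $\phi$ be a bounded $F^c$-invariant Borel function on $X\times Z$. For each $z$, the function $(x,a)\mapsto\phi(x,az)$ is $F^c$-invariant, hence $E^c$-invariant a.e. By Fubini's theorem, there is $a\in\Lambda$ such that
\[
\phi(\gamma x,c(\gamma x,x)az)=\phi(x,az)
\quad\text{for all $\gamma\in\Gamma$ and a.e.\ $(x,z)$}.
\]
Since $a$ is nonsingular, $\phi$ is $E^c$-invariant a.e. By (F2), the averages in the theorem are the conditional expectations onto the $F_n^c$-invariant sets. The reverse martingale theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
(a) Regard $B$ as a real Hilbert space and apply Lemma~\ref{lem:diag}. An $F$-invariant element of $L^2(X;B)$ is $E$-invariant, because truncating it according to its pointwise norm gives $F$-invariant sections. Hence the decreasing projections $A_{F_n}$ converge strongly to the required projection $P$. The functions $\|A_{F_n}(f-Pf)(x)\|$ form a nonnegative reverse submartingale tending to $0$ in $L^1$, so they tend to $0$ a.e.

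(b) Part (a) with $B=L^2(Z,\zeta)$ shows that $F^c$ and $E^c$ have the same invariant sets. Conclude by the reverse martingale theorem as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorem~\ref{thm:main} is (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), take $Z=\Lambda$ and $H=\bigcup_nG_n$.

We use the Reiter condition for amenable actions \cite[Chapters 3 and 4]{ADR}. For the Mackey action, it asks for $E^c$-invariant Borel maps $\lambda_n:X\times\Lambda\to\Prob(\Lambda)$ with
\begin{equation}\label{eq:reiter}
\|\lambda_n(x,ag^{-1})-g\lambda_n(x,a)\|_1\to0
\end{equation}
in measure in $(x,a,g)$. Here Haar measure is replaced by $\psi\,da$, for a fixed strictly positive $\psi\in\Prob(\Lambda)$. Put $\nu=\mu\times\psi\,da$.

(iii)$\Rightarrow$(iv). Write $E_H$ as an increasing union of finite relations $F_n$ with selectors $r_n$. The $\sigma$-algebras $\IC_n$ of $F_n^c$-invariant sets decrease, modulo null sets, to the $\sigma$-algebra $\IC$ of $E^c$-invariant sets. The map $u_n(x,a)=a^{-1}c(x,r_nx)\psi$ is $\IC_n$-measurable. Put $\lambda_n=\E_\nu(u_n\mid\IC)$.

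Fix $g$, and let $R(x,a)=(x,ag^{-1})$ and $\nu'=(R^{-1})_*\nu$. Since $R$ preserves $\IC$ and $u_n\circ R=gu_n$, we have $\lambda_n\circ R=g\,\E_{\nu'}(u_n\mid\IC)$. Let $d_n$ and $d_\infty$ be the $\nu$-conditional expectations of $d\nu'/d\nu$ on $\IC_n$ and $\IC$. Then $\E_{\nu'}(u_n\mid\IC)=\E_\nu(u_nd_n\mid\IC)/d_\infty$, so
\[
\|\lambda_n\circ R-g\lambda_n\|_{L^1(\Lambda)}
\le\E_\nu(|d_n-d_\infty|\mid\IC)/d_\infty\to0
\]
in measure. This holds for every $g$, which gives \eqref{eq:reiter}.

(iv)$\Rightarrow$(i). Put $\beta_n(x,a)=a\lambda_n(x,a)$ and $\theta_n(x)=\int\beta_n(x,a)\psi(a)\,da$. By \eqref{eq:reiter}, $\|\beta_n(x,a)-\beta_n(x,a')\|_1\to0$ in measure in $(x,a,a')$. Hence $\|\theta_n(x)-\beta_n(x,a)\|_1\to0$ in measure. Also $\beta_n(y,c(y,x)a)=c(y,x)\beta_n(x,a)$. As $E^c$ is nonsingular, it follows that $\|\theta_n(\gamma x)-c(\gamma x,x)\theta_n(x)\|_1\to0$ in measure for each $\gamma$. A subsequence satisfies \eqref{eq:amenable}.
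\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:krieger}]
Take $\Lambda=\R^+$ and $c(x,y)=\w_x(y)$ in Theorem~\ref{thm:char}. The Maharam extensions of $E_H$ and $E_G$ then have the same invariant sets. So $H$ is ergodic and the two flows coincide. If $G$ is a treeing, then $E_G$ is the free product of $E_H$ and $E_{G\setminus H}$.
\end{proof}

\section{Two uses of amenability}\label{sec:amen}

We first cancel $f$ while ignoring connectedness, using Day's convexity method.

\begin{lemma}\label{lem:convex}
For any admissible module, $f\in\CC$, and $\e>0$, there are inner maps $\vartheta_1,\dots,\vartheta_J$ with $\|\frac1J\sum_j(\vartheta_j)_*f\|_1<\e$.
\end{lemma}
\begin{proof}
Otherwise the convex hull of the functions $\vartheta_*f$ misses the open $\e$-ball. The Hahn--Banach theorem gives a section $\xi$, with values in the unit ball $\mathbb B$ of $B^*$, such that $\langle\vartheta_*f,\xi\rangle\ge\e$ for all inner $\vartheta$. Let $\Xi(x)$ be the weak$^*$ closure of $\{c(x,y)\xi(y):y\in[x]\}$. Then $\Xi(x)=c(x,y)\Xi(y)$. Put
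\[
\phi(x)=\inf_{y\in[x]}\langle f(x),c(x,y)\xi(y)\rangle .
\]
Choosing $\vartheta(x)$ to nearly attain the infimum, we get $\int\phi\,d\mu\ge\e$ from \eqref{eq:dual}. Hence $\langle f,\xi'\rangle\ge\e$ for every section $\xi'$ such that $\xi'(x)$ lies in the weak$^*$ closed convex hull of $\Xi(x)$ for all $x$.

In case (H), let $\xi'(x)$ be the point of least norm in this hull. It is the norm limit of a minimizing sequence of rational convex combinations of the vectors $c(x,y)\xi(y)$, so $\xi'$ is Borel. It is invariant, contradicting $f\in\CC$.

In case (A), $\mathbb B$ is weak$^*$ compact and metrizable. Let $\sigma$ be a Borel map choosing a point from each nonempty closed subset of $\mathbb B$ \cite[Theorem 12.13]{Kec}. With $\theta_n$ as in \eqref{eq:amenable}, define by a weak$^*$ integral
\[
\xi_n(x)=\int_\Lambda a\,\sigma(a^{-1}\Xi(x))\;\theta_n(x)(a)\,da .
\]
Since $a\,\sigma(a^{-1}\Xi(x))\in\Xi(x)$, we have $\langle f,\xi_n\rangle\ge\e$. By a change of variable, $c(x,y)\xi_n(y)$ is the same integral with $\theta_n(x)$ replaced by $c(x,y)\theta_n(y)$. Thus
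\[
\|\xi_n(x)-c(x,y)\xi_n(y)\|\le\|\theta_n(x)-c(x,y)\theta_n(y)\|_1\to0 .
\]
By \eqref{eq:dual} and dominated convergence, $\xi_n$ tends to $0$ on every coboundary. Since $\|\xi_n\|\le1$, it tends to $0$ on $\CC$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:skew}
If $c:E\to\Lambda$ is amenable and $E^c$ is hyperfinite on a conull subset of $X\times\Lambda$, then $E$ is $\mu$-hyperfinite.
\end{lemma}
\begin{proof}
Write $E^c$ as an increasing union of finite relations. Let $p_k(x,a)\in[x]$ be the first coordinate of a selector for the $k$th relation. For a.e.\ $(x,a)$ and every $y\in[x]$, we have $p_k(x,a)=p_k(y,c(y,x)a)$ for all large $k$. Let $m_{n,k}(x)$ be the law of $p_k(x,a)$ when $a$ has density $\theta_n(x)$. Then $m_{n,k}(y)$ is the law of $p_k(y,c(y,x)a)$ when $a$ has density $c(x,y)\theta_n(y)$. Therefore
\[
\limsup_k\|m_{n,k}(x)-m_{n,k}(y)\|_1\le\|\theta_n(x)-c(x,y)\theta_n(y)\|_1 .
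\]
A diagonal sequence satisfies the hypothesis of (F5).
\end{proof}

\section{Limit extensions}\label{sec:limits}

Let $L=2^\N$ and $\Omega=L^\Gamma$, with the action $(\gamma\omega)(\delta)=\omega(\delta\gamma)$. A \emph{random labeling} is a map $u:X\to L$ that depends, in a jointly Borel way, on a parameter from a standard probability space. It gives a random equivariant map
\[
\iota_u:X\to X\times\Omega,\qquad \iota_u(x)=(x,(u(\gamma x))_{\gamma\in\Gamma}).
\]
For a sequence $(u_n)$ of random labelings, let $\kappa^n_x$ be the law of the second coordinate of $\iota_{u_n}(x)$. Pass to a subsequence along which $x\mapsto\kappa^n_x(U)$ converges weak$^*$ in $L^\infty(X)$ for each of the countably many clopen sets $U\subseteq\Omega$. For a.e.\ $x$ the limits are finitely additive in $U$, so by compactness they define a probability measure $\kappa_x$ on $\Omega$. Put
\[
\mu_n=\int\delta_x\times\kappa_x^n\,d\mu(x),
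\qquad
\mu'=\int\delta_x\times\kappa_x\,d\mu(x).
\]
By construction,
\begin{equation}\label{eq:limit}
\int\phi(x)\one_U(\omega)\,d\mu_n\to\int\phi(x)\one_U(\omega)\,d\mu'
\qquad(\phi\in L^1(X),\ U\text{ clopen}).
\end{equation}

\begin{lemma}\label{lem:closed}
Let $Q\subseteq X\times\Omega$ be Borel, with every vertical section $Q_x$ closed. If $\mu_n(Q)=1$ for all large $n$, then $\mu'(Q)=1$.
\end{lemma}
\begin{proof}
The complement of $Q$ is the union, over clopen $U$, of the measurable rectangles $\{x:Q_x\cap U=\emptyset\}\times U$. Each is $\mu'$-null by \eqref{eq:limit}.
\end{proof}

The identity $\kappa^n_{\gamma x}=\gamma_*\kappa^n_x$ passes to the limit, because composition with a nonsingular transformation is weak$^*$ continuous. So $\mu'$ is quasi-invariant under the diagonal action, with Radon--Nikodym cocycle lifted from $X$. By Lemma~\ref{lem:closed}, there is an invariant conull set $X'\subseteq X\times\Omega$ on which $\gamma x=x$ implies $\gamma\omega=\omega$. The projection then maps each orbit in $X'$ bijectively onto an $E$-class.

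We call $(X',\mu')$, with the lift $G'$ of $G$, a \emph{limit extension}. The \emph{label} of $(x,\omega)$ is $\omega(1)$. Modules, functions, and inner maps lift to $X'$, and we keep their names. Admissible modules lift to admissible modules. Coboundaries lift to coboundaries, so elements of $\CC$ lift into the corresponding space on $X'$. Write $N'$ for the quantity $N$ computed in $G'$.

Any compact metrizable space can be used for labels in place of $L$, since it is the image of $L$ under a continuous map with a Borel right inverse.

One example is the \emph{Bernoulli extension}. Embed $X$ in $2^\N$. Give each binary word of length $n$ an independent uniform label, and let $u_n(x)$ be the label of the first $n$ bits of $x$. In the limit, conditionally on $x$, the points of $[x]$ have independent uniform labels.

\begin{lemma}\label{lem:transfer}
For any limit extension and any $f\in L^1(X;B)$, we have $N(f)\le N'(f)$.
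\end{lemma}
\begin{proof}
Fix $j$. A Borel map $q$ from $X$ to the subsets of $\{1,\dots,j\}$ determines the subgraph with edges $\{x,s_ix\}$ for $i\in q(x)$. Let $F_q\in\FC(G)$ have as classes the components of this subgraph with at most $j$ points, all other classes being singletons. Let $\Delta\subseteq\Gamma$ consist of the words of length at most $j$ in $s_1,\dots,s_j$. The class $[x]_{F_q}$ is determined by $x$ and the values of $q$ on $\Delta x$. Thus
\[
\|A_{F_q}f(x)\|=\Theta\bigl(x,(q(\gamma x))_{\gamma\in\Delta}\bigr)
\]
for a Borel function $\Theta$ independent of $q$, bounded by the integrable function $\sum_{\gamma\in\Delta}\w_x(\gamma x)\|f(\gamma x)\|$. The same formula, with the same $\Theta$, holds for maps $q$ on $X'$.

Let $F'\in\FC(G')$ and $\e>0$, and take $q(x')=\{i\le j:s_ix'\in[x']_{F'}\}$. Then $F_q\subseteq F'$, and the two relations agree on $F'$-invariant sets that exhaust $X'$ as $j\to\infty$. Fix $j$ with $\|A_{F_q}f\|_1<\|A_{F'}f\|_1+\e$.

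The integral of $\Theta$ is continuous in $q$ for convergence in measure. So we may keep this strict inequality while replacing $q$ by a map on $X\times\Omega$ whose level sets are finite unions of rectangles with a Borel side in $X$ and a clopen side in $\Omega$. The integrand is now a finite sum of functions as in \eqref{eq:limit}. Its $\mu_n$-integral is therefore less than $\|A_{F'}f\|_1+\e$ for large $n$. But that integral is the expectation of $\|A_{F_{q\circ\iota_{u_n}}}f\|_1$, which is at least $N(f)$.
\end{proof}

\section{Forests that trivialize a cocycle}\label{sec:forest}

\begin{defn}
A \emph{graded forest} in $G$ is a pair of Borel maps $T:X\to X$ and $\ell:X\to\Z$ such that, for all $x$,
\[
(x,Tx)\in G,\qquad \ell(Tx)=\ell(x)+1,\qquad \sum_{n\ge0}\w_x(T^nx)=\infty .
\]
It \emph{trivializes} $c:E\to\Lambda$ if $c(x,Tx)=b(x)b(Tx)^{-1}$ for some Borel $b:X\to\Lambda$.
\end{defn}

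\begin{prop}\label{prop:forest}
Suppose that $G$ is not $\mu$-hyperfinite and $c:E\to\Lambda$ is amenable. There are a limit extension $X'$ and an invariant Borel set $W\subseteq X'$ of positive measure such that $G'|_W$ has a graded forest trivializing $c$.
\end{prop}

The rest of this section proves the proposition. The cocycle $(c,\w)$ into $\Lambda\times\R^+$ is amenable, as one sees by multiplying $\theta_n$ by F\o lner densities on $\R^+$. Replacing $c$ by it, we assume that $\w_x(y)=\chi(c(x,y))$ for a continuous homomorphism $\chi:\Lambda\to\R^+$.

\subsection{Expansion in a compact part of the skew product}

Lift $G$ to $X\times\Lambda$. By Lemma~\ref{lem:skew}, the lift is not hyperfinite modulo null sets. It is an increasing union of subgraphs of the following form: for a compact set $\Phi\subseteq\Lambda$ and $S=\{s_1,\dots,s_j\}$, keep the edges that come from $S$ and have both ends in $X\times\Phi$. By (F4), one of them, say $\widetilde G$, is not hyperfinite modulo null sets. Fix the corresponding $\Phi$ and $S$.

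Let $\nu$ be the normalized restriction of $\mu\times da$ to $X\times\Phi$. Its Radon--Nikodym cocycle is the lift of $\w$. Put $\Psi=\Phi\Phi^{-1}$ and $M=\max_\Psi\chi$. The graph $\widetilde G$ has bounded degree and its components project injectively to $X$. Within a component, $c$ takes values in $\Psi$, so weight ratios are at most $M$. By (F6), there is $\eta>0$ such that every finitizing cut of $\widetilde G$ has measure at least $3\eta$. Put $h=\eta/M$.

\begin{claim}\label{cl:expand}
If $D\subseteq X$ is Borel and $\mu(D)<\eta$, there is a nonempty $Y\subseteq(X\setminus D)\times\Phi$ such that every finite $P\subseteq Y$ inside one $\widetilde G$-component has at least $h|P|$ neighbors in $Y\setminus P$.
\end{claim}
\begin{proof}
Start with $Y_0=(X\setminus D)\times\Phi$. Given $Y_t$, and a finite $P\subseteq Y_t$ inside one component, let $\partial_tP$ be its set of neighbors in $Y_t\setminus P$. Call $P$ \emph{thin} if $|\partial_tP|<h|P|$. By (F3), choose a Borel family of thin sets that is maximal subject to the sets $P\cup\partial_tP$ being pairwise disjoint. Delete these sets $P\cup\partial_tP$ to obtain $Y_{t+1}$. Put $Y=\bigcap_tY_t$.

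If a finite $P\subseteq Y$ violated the claim, then local finiteness would make it thin, with $P\cup\partial_tP\subseteq Y$, for large $t$. This contradicts maximality.

It remains to see that $Y\ne\emptyset$. Let $V$ be the union of all the deleted sets $\partial_tP$. Each has weight at most $Mh$ times the weight of its $P$, so $\nu(V)\le Mh=\eta$ by (F2). Every neighbor of a deleted thin set $P$ lies in $P\cup V\cup(D\times\Phi)$. Hence $Y\cup V\cup(D\times\Phi)$ is a finitizing cut, and $\nu(Y)\ge\eta$.
\end{proof}

\subsection{Tilings and their limit}

An \emph{$n$-crown} is a finite set $P\subseteq X$ that admits a function $\ell:P\to\{0,\dots,n\}$ with these properties:
\begin{enumerate}[(i)]
\item exactly one point $o\in P$ has $\ell(o)=n$, and for every other $y\in P$ there is $s(y)\in S$ with $s(y)y\in P$ and $\ell(s(y)y)=\ell(y)+1$;
\item $|\{y\in P:\ell(y)\ge i\}|\le(1+h)^{-i}|P|$ for all $i$;
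\item $c(y,y')\in\Psi$ for all $y,y'\in P$.
\end{enumerate}
In the graph $\widetilde G|_Y$ from Claim~\ref{cl:expand}, the sizes of balls grow by a factor of at least $1+h$ at each step. So the projection of a ball of radius $n$ is an $n$-crown, with $\ell$ equal to $n$ minus the distance to the center. Consequently, the union $D_n$ of a Borel maximal disjoint family of $n$-crowns has $\mu(D_n)\ge\eta$.

Choose $\ell$ and $s$ on these crowns in a Borel way, with $s(o)$ arbitrary. By (ii), (iii), and (F2),
\[
\mu(\{y\in D_n:\ell(y)\ge i\})\le M(1+h)^{-i}.
\]
Give each $y\in D_n$ the label $(\ell(y),s(y),c(y,o))$, where $o$ is the top of its crown, and give all other points the label $*$. These labels lie in the compact space
\[
\{*\}\sqcup\bigl((\N\cup\{\infty\})\times S\times\Psi\bigr).
\]
Let $X'$ be a limit extension for this sequence of labelings. Let $D'$ be the set of points whose label is not $*$, and denote their labels by $(\ell,s,b)$. By \eqref{eq:limit}, $\mu'(D')\ge\eta$ and $\mu'(\ell\ge i)\le M(1+h)^{-i}$. In particular, $\ell$ is finite a.e.\ on $D'$.

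For fixed $i\in\N$ and $s\in S$, consider this condition on $(x,\omega)$:
\begin{quote}
if $\omega(1)=(i,s,a)$ for some $a$, then $\omega(s)=(i+1,s',c(sx,x)a)$ for some $s'$.
\end{quote}
It is closed in $\omega$ and holds $\mu_n$-a.e.\ when the crowns have height greater than $i$. By Lemma~\ref{lem:closed}, it holds $\mu'$-a.e. Thus $Tx=s(x)x$ maps $D'$ into itself along edges of $G'$, raises $\ell$ by one, and satisfies $c(x,Tx)=b(x)b(Tx)^{-1}$. Since $b$ takes values in the symmetric set $\Psi$,
\[
\w_x(T^nx)=\chi(b(x))/\chi(b(T^nx))\ge M^{-2}\qquad(x\in D').
\]
So forward orbits have infinite weight.

Finally, let $W$ be the saturation of $D'$. For $x\in W\setminus D'$, choose a neighbor $Tx$ that is closer to $D'$. By induction on the distance to $D'$, put $\ell(x)=\ell(Tx)-1$ and $b(x)=c(x,Tx)b(Tx)$. This proves Proposition~\ref{prop:forest}.\qed

\section{Grafting}\label{sec:graft}

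\begin{prop}\label{prop:graft}
Suppose that $G$ has a graded forest $(T,\ell)$. Consider an admissible module, and in case \textup{(A)} assume that the forest trivializes $c$. Then $N(f)\le\frac34\|f\|_1$ for every $f\in\CC$.
\end{prop}

This section proves the proposition. In case (A), replace $c(x,y)$ by $b(x)^{-1}c(x,y)b(y)$ and $f(x)$ by $b(x)^{-1}f(x)$. This preserves amenability, membership in $\CC$, and all norms in question. So in that case we assume $c(x,Tx)=1$.

\subsection{Averages along the forest}

For $k\in\N$, put $R_kx=T^{k-\ell(x)}x$ if $\ell(x)\le k$, and $R_kx=x$ otherwise. Then $R_mR_k=R_m$ for $m\ge k$. Let $F_k$ be the fiber relation of $R_k$, and write $A_k=A_{F_k}$ and $w_k=w_{F_k}$. The relations $F_k$ increase. The functions $w_k$ are finite and increase to $\infty$, because forward orbits have infinite weight.

The \emph{past} of $v$ is $\bigcup_{i\ge0}T^{-i}\{v\}$. It is an $F_k$-class for $k=\ell(v)$, or is contained in one, so it has finite weight. The $F_k$-classes are the pasts of the points of level $k$, which we call \emph{branches}, and the singletons of higher level.

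On the Bernoulli extension $X'$, the symbols $\PP$ and $\E$ refer to the labels, with the point of $X$ held fixed.

\begin{lemma}\label{lem:lln}
\begin{enumerate}[(a)]
\item For every $f\in L^1(X;B)$, the sequence $A_kf$ converges in $L^1$.
\item If $g\in L^1(X';B)$ and $\E g=0$, then $\|A_kg\|_1\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $A_k$ are contractions, so it suffices to treat sets of functions with dense span.

(a) In case (A), $A_k(f_0e)=(A_kf_0)e$ for scalar $f_0$ and $e\in B$, and the reverse martingale theorem applies. In case (H), the $A_k$ are decreasing orthogonal projections on $L^2(X;B)$.

(b) We may take $g=g_0e$, where $\|e\|=1$, $|g_0|\le1$, $\E g_0=0$, and $g_0(y)$ depends only on $y$ and the labels on $\Delta y$, for a finite $\Delta\subseteq\Gamma$. Then
\[
A_kg(x)=\sum_{y\in[x]_{F_k}}\frac{c(x,y)g(y)}{w_k(y)} .
\]
The summands lie in a Hilbert space: $\R e$ in case (A), and $B$ in case (H). They are centered, and those indexed by $y$ and $y'$ are independent unless $y'\in\Delta^{-1}\Delta y$. Hence
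\[
\E\|A_kg(x)\|^2\le|\Delta|^2\sum_{y\in[x]_{F_k}}w_k(y)^{-2}.
\]
The last sum is the weighted average of $1/w_k$ over $[x]_{F_k}$. By (F2), its integral is $\int w_k^{-1}d\mu$, which tends to $0$.
\end{proof}

Fix $f\in\CC$ and $\e>0$. Let $\bar f=\lim_kA_kf$, which lies in $\CC$ by \eqref{eq:selector}. Lemma~\ref{lem:convex} gives an operator $K=\frac1J\sum_j(\vartheta_j)_*$ with $\|K\bar f\|_1<\e$. Thus
\begin{equation}\label{eq:K}
\|KA_kf\|_1<\e\quad\text{for all large $k$}.
\end{equation}
Choose in a Borel way the vertex set $P_j(x)$ of a $G$-path from $x$ to $\vartheta_j(x)$. Let $\widehat P_j(x)$ be the union of the pasts of its vertices. This set has finite weight. None of these choices depends on $k$.

\subsection{The intended moves}

Fix $k$ and work on the Bernoulli extension. Each $F_k$-class $C$ uses the label of the point $R_k(C)$ to make three independent choices:
\begin{itemize}
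\item a fair coin, declaring $C$ \emph{active} or \emph{passive};
\item a uniform index $j_C\in\{1,\dots,J\}$;
\item a point $x_C\in C$, equal to $x$ with probability $1/w_k(x)$.
\end{itemize}
Different classes make independent choices. Put $e_C=\vartheta_{j_C}(x_C)$, $P_C=P_{j_C}(x_C)$, and $\widehat P_C=\widehat P_{j_C}(x_C)$. Say that $C$ \emph{wants to move} if it is active and the class of $e_C$ is passive. Define an inner map $\pi$ of $X'$ as follows: for $y\in C$,
\[
\pi(y)=
\begin{cases}
R_ke_C&\text{if $C$ wants to move},\\
R_ky&\text{otherwise}.
\end{cases}
\]

\begin{claim}\label{cl:mean}
$\E\,\pi_*f=\frac34(R_k)_*f+\frac14(R_k)_*KA_kf$.
\end{claim}
\begin{proof}
Given $x_C$ and $j_C$, the law of $\pi(y)$ is $\frac34\delta_{R_ky}+\frac14\delta_{R_ke_C}$. If $e_C\notin C$, this is because two independent coins are involved. If $e_C\in C$, then $\pi(y)=R_ky=R_ke_C$. The first term contributes $\frac34(R_k)_*f$. By the cocycle identities, the second contributes, at a point $z$,
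\[
\frac1{4J}\sum_j\ \sum_{x:\,R_k\vartheta_jx=z}\w_z(x)c(z,x)\,
\frac1{w_k(x)}\sum_{y\in[x]_{F_k}}\w_x(y)c(x,y)f(y).
\]
This is $\frac14(R_k)_*KA_kf(z)$.
\end{proof}

Apply Lemma~\ref{lem:lln}(b) to $g=\pi_*f-\E\,\pi_*f$, and use \eqref{eq:selector} and \eqref{eq:K}. For each sufficiently large $k$, we obtain
\begin{equation}\label{eq:ideal}
\limsup_{m\to\infty}\|(R_m\pi)_*f\|_1\le\|\E\,\pi_*f\|_1\le\tfrac34\|f\|_1+\e .
\end{equation}
The fibers of $R_m\pi$ need not be connected. We now repair this on a small set.

\subsection{Most paths are clear}

Call the path $P_j(x)$ \emph{light} if $\ell<k$ on it and $\w_x(\widehat P_j(x))\le\sqrt{w_k(x)}$. For fixed $x$ and $j$, it is light for all large $k$. Let $U$ be the union of the sets $\widehat P_C$ over all classes $C$ whose chosen path is light. Then $U\subseteq\{\ell<k\}$, and $U$ contains the past of each of its points.

Call $C$ \emph{clear} if $P_C$ is light and misses $\widehat P_{C'}$ for every other class $C'$ whose path is light. A clear class is necessarily a branch.

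\begin{claim}\label{cl:clear}
The set of $y\in X'$ such that $y\in U$ or $[y]_{F_k}$ is not clear has measure tending to $0$ as $k\to\infty$.
\end{claim}
\begin{proof}
Put $\sigma_k(v)=\PP(v\in U)$. A union bound gives
\[
\sigma_k(v)\le\frac1J\sum_j\sum_{x\in[v]}\frac1{w_k(x)}\,
\one\bigl[P_j(x)\text{ is light and }v\in\widehat P_j(x)\bigr].
\]
By (F1) and the definition of lightness,
\[
\mu'(U)=\int\sigma_k\,d\mu\le\int w_k^{-1/2}\,d\mu\to0 .
\]
The choices of $C$ are independent of those of the other classes. So, given $x_C=x$ and $j_C=j$, the probability that $C$ is not clear is at most
\[
q_{k,j}(x)=\min\Bigl\{1,\ \one[P_j(x)\text{ is not light}]+\sum_{v\in P_j(x)}\sigma_k(v)\Bigr\}.
\]
The finite set $P_j(x)$ does not depend on $k$, and $\sigma_k\circ\gamma\to0$ in measure for every $\gamma\in\Gamma$. Hence $q_{k,j}\to0$ in measure. The probability that $[y]_{F_k}$ is not clear is at most the weighted average of $\frac1J\sum_jq_{k,j}$ over $[y]_{F_k}$. By (F2), its integral tends to $0$.
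\end{proof}

\subsection{The actual moves}

Say that $C$ is \emph{grafted} if it is clear and wants to move. The paths of grafted branches are pairwise disjoint subsets of $U$. For $m>k$, define
\[
\pi_m(y)=
\begin{cases}
R_me_C&\text{if $y\in(C\setminus U)\cup P_C$ for a grafted $C$},\\
R_my&\text{if $y\in C\setminus U$ for a class $C$ that is not grafted},\\
y&\text{otherwise}.
\end{cases}
\]

\begin{claim}\label{cl:connected}
The map $\pi_m$ is a collapse of $G'$.
\end{claim}
\begin{proof}
For a branch $C$, the set $C\setminus U$ contains the root $R_k(C)$. With each of its points, it contains the $T$-path from that point to the root. So it is connected.

Let $C$ be grafted, and let $C'$ be the class of $e_C$. Since $P_C$ is light, $C'$ is a branch. Since $C'$ is passive, it is not grafted. We show that $P_C$ is adjacent to both $C\setminus U$ and $C'\setminus U$. Let $v_0$ be $x_C$ or $e_C$, and let $v$ be the last point of $P_C$ on the forward orbit of $v_0$. As $\ell(v)<k$, the point $Tv$ is in the same branch as $v_0$. By the choice of $v$, we have $Tv\notin\widehat P_C$. If $Tv$ belonged to $\widehat P_{C''}$ for another class $C''$ with a light path, then so would $v$, and $C$ would not be clear. Thus $Tv\notin U$, as required.

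Every value of $\pi_m$ is a fixed point. The fiber over a point of $U$, or over a point of level greater than $m$, is a singleton. The fiber over a point $z$ of level $m$ is the union of:
\begin{itemize}
\item the connected set $\{y:k<\ell(y)\le m,\ R_my=z\}$;
\item the sets $C\setminus U$ for branches $C$ in the past of $z$ that are not grafted, each joined to the first set by the edge from its root to the next level;
\item the sets $(C\setminus U)\cup P_C$ for grafted $C$ with $R_me_C=z$, each connected and adjacent to a set of the second kind.
\end{itemize}
So all fibers are connected.
\end{proof}

Outside the set in Claim~\ref{cl:clear}, we have $\pi_m=R_m\pi$. By \eqref{eq:close} and the integrability of $f$, we can fix $k$ so large that \eqref{eq:ideal} holds and $\|(\pi_m)_*f-(R_m\pi)_*f\|_1<\e$ for all $m>k$. Lemma~\ref{lem:transfer}, Lemma~\ref{lem:collapse}(a), and Claim~\ref{cl:connected} now give
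\[
N(f)\le N'(f)\le\limsup_m\|(\pi_m)_*f\|_1\le\tfrac34\|f\|_1+2\e .
\]
As $\e$ was arbitrary, this proves Proposition~\ref{prop:graft}.\qed

\section{Proof of Main Lemma~\ref{lem:main}}\label{sec:proof}

\subsection{A uniform gain}

We first remove the assumption that a forest exists.

\begin{lemma}\label{lem:gain}
For every locally countable quasi-pmp Borel graph, every admissible module, and every $f\in\CC$, we have $N(f)\le\frac34\|f\|_1$.
\end{lemma}
\begin{proof}
Relations in $\FC(G)$ can be chosen independently on disjoint invariant sets. So $V\mapsto N(\one_Vf)$ is a measure on the $\sigma$-algebra $\BC_E$ of invariant Borel sets. It is bounded by $\int_V\|f\|\,d\mu$, so it has an invariant density $n$. Put $n_0=\E(\|f\|\mid\BC_E)$. It suffices to show that $n\le\frac34n_0$ a.e.

Suppose not. Restricting to an invariant set and normalizing, we may assume that $n>\frac34n_0$ everywhere. Then $N(f)>0$, so $G$ is not $\mu$-hyperfinite, by Lemma~\ref{lem:collapse}(b). Take $X'$ and $W$ from Proposition~\ref{prop:forest}, applied to $c$ in case (A) and to the trivial cocycle in case (H). The function $\rho(x)=\kappa_x(W_x)$ is $E$-invariant, takes values in $[0,1]$, and has positive integral. Proposition~\ref{prop:graft}, applied on $W$, gives
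\[
N'(\one_Wf)\le\tfrac34\int\rho\,n_0\,d\mu .
\]

For $F\in\FC(G)$, put $n_F=\E(\|A_Ff\|\mid\BC_E)$. Then $n_F\ge n$, and $\int(n_F-n)\,d\mu$ can be made arbitrarily small. Lifting $F$ to $X'\setminus W$ therefore gives
\[
N'(\one_{X'\setminus W}f)\le\inf_F\int(1-\rho)n_F\,d\mu=\int(1-\rho)n\,d\mu .
\]
By Lemma~\ref{lem:transfer},
\[
\int n\,d\mu=N(f)\le N'(f)\le\tfrac34\int\rho\,n_0\,d\mu+\int(1-\rho)n\,d\mu .
\]
Thus $\int\rho\,(n-\frac34n_0)\,d\mu\le0$, a contradiction.
\end{proof}

\subsection{Iteration on quotients}

Let $f\in\CC$ and $F\in\FC(G)$, and let $r$ be a Borel selector for $F$. Equip $X_0=r(X)$ with the normalized restriction of $\mu$ and with the graph
\[
G_0=\{(rx,ry):(x,y)\in G,\ rx\ne ry\}.
\]
Its connectedness relation is $E|_{X_0}$, and the module restricts to an admissible module on $X_0$. Every invariant section $\xi$ on $X_0$ extends to an invariant section on $X$ by $\xi(x)=c(x,rx)\xi(rx)$, and then $\langle r_*f,\xi\rangle=\langle f,\xi\rangle=0$. So $r_*f$, which vanishes off $X_0$, lies in the space $\CC$ of $X_0$.

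Lemma~\ref{lem:gain} gives a relation in $\FC(G_0)$, with selector $r_0$, such that $\|(r_0)_*r_*f\|_1\le\frac45\|r_*f\|_1$. The normalization of the measure scales both sides equally. Since the $F$-classes are finite and $G$-connected, $r_0r$ is a selector of a relation $F'\in\FC(G)$ containing $F$. By \eqref{eq:selector},
\[
\|A_{F'}f\|_1\le\tfrac45\|A_Ff\|_1 .
\]
Repeating this finitely many times brings the norm below $\e$. This completes the proof of Main Lemma~\ref{lem:main}.\qed

\end{document}
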